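\documentclass[12pt,a4paper,leqno]{article}
\usepackage[OT2,T1]{fontenc}
\usepackage{amsmath,amssymb,amsfonts}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\def\z{{\mathbb Z}}
\def\q{{\mathbb Q}}
\def\qz{{\mathbb Q/\mathbb Z}}
\def\Br{\mathrm{Br}}
\def\Pic{\mathrm{Pic}}
\def\Cor{\mathrm{Cor}}
\def\nr{\mathrm{nr}}
\newcommand{\pf}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\sect}[1]{\vspace{12mm}\centerline{\textbf{#1}}\vspace{7mm}}
\newcommand{\st}[1]{\vspace{4mm}\noindent\textbf{#1}\ }

\begin{document}

\centerline{\large\textbf{Tate--Shafarevich groups of higher-dimensional fields}}
\centerline{\large\textbf{and the Hasse principle for rationality}}

\vspace{10mm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Jannsen proved Kato's Hasse principle in degree $d+2$ for function fields in $d$ variables over
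a number field. We use his theorem to construct counterexamples in lower degrees. For every
$i\geq 3$ we obtain a smooth projective unirational variety over $\q$ which is rational over all
completions of $\q$, but not retract rational over $\q$. Its geometric Picard group is a
permutation module, and its unramified cohomology is universally trivial in degrees less than $i$.
The obstruction is a locally trivial unramified class of degree $i$. We also show that the kernel
of the global-local map is infinite in the degrees $3,\ldots,d+1$ for every function field, and
that the $\ell$-adic Hasse principle in degree $3$ for $\q(x,y)$ is equivalent to the finiteness
of the $\ell$-primary Tate--Shafarevich groups of all abelian varieties over number fields.
\end{abstract}

\noindent{\small Mathematics Subject Classification: 11R34, 14G12, 14E08, 11E81\\
Keywords: Hasse principle, Galois cohomology, unramified cohomology, rationality}

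\sect{\S 0 Introduction}

Let $K$ be a number field, let $V$ be a geometrically integral variety of dimension $d$ over $K$,
and put $F=K(V)$ and $F_v=K_v(V)$ for each place $v$ of $K$. For $i\geq1$, and $\Lambda=\z/n$ or
$\qz$, consider the group of locally trivial classes
$$
\Sha^i(F,\Lambda)=\ker\Big(H^i(F,\Lambda(i-1))\longrightarrow\prod_v H^i(F_v,\Lambda(i-1))\Big).
\leqno(0.1)
$$
The theorem of Albert, Brauer, Hasse and Noether says that $\Sha^2(K,\Lambda)=0$. Kato \cite{Ka}
conjectured the following generalization and proved it for $d=1$.

\st{Theorem J} (Jannsen \cite{Ja}, Theorem 0.1) One has $\Sha^{d+2}(F,\z/n)=0$ for all $n$.

\vspace{4mm}
Jannsen also proved a Hasse principle in degree $d+2$ for the unramified cohomology
$H^\ast_\nr(F/K)$, the part of the cohomology which gives stable birational invariants
(\cite{Ja}, Theorem 3.8). He points out that the Hasse principle fails in degree $2$: for a curve
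with a rational point, $\Sha^2(F,\qz)$ is the Tate--Shafarevich group of the Jacobian. See
\cite{PS} for the related question on Witt groups of curves.

This paper is about the degrees between $2$ and $d+2$. The main result moves an element of a
Tate--Shafarevich group into unramified cohomology of any prescribed degree, and leaves nothing
behind in the lower degrees.

\st{Theorem 0.1} Let $Y$ be a curve of genus one over $K$ which represents an element of order
$2$ in the Tate--Shafarevich group of its Jacobian. For every $i\geq3$ there are a smooth
projective $K$-unirational variety $X$ of dimension $2^{i-1}+i-2$ and a class
$\alpha\in H^i_\nr(K(X)/K,\z/2)$ such that the following holds for every field extension $L/K$.

\begin{itemize}
\item[(a)] If $Y(L)\neq\emptyset$, then $X_L$ is rational over $L$, and $\alpha_L=0$.
\item[(b)] If $Y(L)=\emptyset$, then $\alpha_L$ does not come from $H^i(L,\z/2)$. In particular
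$X_L$ is not retract rational, and hence not stably rational.
\item[(c)] The maps $H^j(L,\qz(j-1))\rightarrow H^j_\nr(L(X)/L,\qz(j-1))$ are bijective for
$1\leq j<i$.
\end{itemize}
Moreover $\Pic(X_{\overline K})$ is a permutation module for the absolute Galois group of $K$.

\vspace{4mm}
Since $Y$ has a point over each $K_v$ and none over $K$, we obtain:

\st{Corollary 0.2} Over $\q$, the Hasse principle for unramified cohomology fails in every degree
$i\geq3$, even for varieties that are rational over all completions. The Hasse principles for
rationality, stable rationality and retract rationality fail, and this failure is not accounted
for by the Picard module together with unramified cohomology in any bounded range of degrees.

\vspace{4mm}
For $i=3$ one can write down a short equation.

\st{Example 0.3} The sextic hypersurface in $\mathbb A^6_\q$ given by
$$
z_0^2-2z_1^2-x(z_2^2-2z_3^2)=(y^2-x^3-17x)\,\big((y-1)^2-x^3-17x\big)
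$$
is unirational over $\q$ and rational over $\mathbb R$ and over all $\q_p$. It is not retract
rational over $\q$.

\vspace{4mm}
Varieties which are rational over all completions but not over the ground field were known before.
Frei and Ji \cite{FJ} found a threefold of this kind. Their obstruction also lies in a
Tate--Shafarevich group, but it comes from the intermediate Jacobian and does not rule out stable
rationality. Kunyavskii \cite{Ku} gave examples among tori and rational surfaces. Over
$\mathbb C$, Asok \cite{As} constructed rationally connected varieties whose first non-trivial
unramified cohomology lies in a prescribed degree. To our knowledge, Theorem 0.1 gives the first
examples in every degree $i\geq 3$ where the obstruction is locally trivial.

The proof has three ingredients. The first is the method of Colliot-Th\'el\`ene and Ojanguren
\cite{CTO}: if two symbols are never ramified at the same valuation, and their sum is a symbol,
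then they become equal and unramified on a Pfister quadric. We build such symbols from products
of linear forms, following an idea of Schreieder \cite{Sch}. The second is the cohomology of
Pfister quadrics, computed in \cite{OVV} and \cite{KS}. The third is Theorem J. Over
$\mathbb C$, the unwanted residues vanish because the residue fields have small cohomological
dimension. Over a number field this argument is not available. Our classes are locally trivial,
however, and the unwanted residues fall exactly in the range where Theorem J makes them vanish.

Without the condition of being unramified, one can describe the size of the groups (0.1) for
every function field. This is more elementary.

\st{Theorem 0.4} Let $F$ be as above and let $n>1$. The group $\Sha^i(F,\z/n)$ is zero for $i=1$
and for $i\geq d+2$, finite for $i=2$, and infinite for $3\leq i\leq d+1$.

\vspace{4mm}
Only the last assertion needs a new argument. Now let $\ell$ be a prime. We say that $F$ satisfies
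the $\ell$-adic Hasse principle in degree $i$ if $\varprojlim_r\Sha^i(F,\z/\ell^r)=0$.

\st{Theorem 0.5} The following are equivalent.
\begin{itemize}
\item[(a)] For every abelian variety over a number field, the $\ell$-primary part of the
Tate--Shafarevich group is finite.
\item[(b)] The field $\q(x,y)$ satisfies the $\ell$-adic Hasse principle in degree $3$.
\item[(c)] Some function field in $d\geq2$ variables over a number field satisfies the
$\ell$-adic Hasse principle in some degree $i$ with $3\leq i\leq d+1$.
\end{itemize}

These results mark the limits of Theorem J. They fall short of a positive theorem going beyond it.
The main question in that direction is whether the Hasse principle holds for unramified classes of
degree $d+1$ when $d\geq2$, and we have not settled it. The varieties of Theorem 0.1 have dimension
larger than $i$, so they do not bear on this question.

\sect{\S 1 First properties of locally trivial classes}

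All fields have characteristic zero. For a field $L$ and $j\geq 0$ put $H^j(L)=H^j(L,\qz(j-1))$.
By the theorem of Rost and Voevodsky (\cite{V1}, \cite{V2}), the group $H^{j-1}(L,\qz(j-1))$ is
divisible, so that
$$
H^j(L,\z/n(j-1))=H^j(L)[n].\leqno(1.1)
$$
We write $(c_1,\ldots,c_s)$ for the symbol of $c_1,\ldots,c_s\in L^\times$. Cup product with it
maps $H^j(L)$ to $H^{j+s}(L)$. For a discrete valuation $w$ with residue field $\kappa(w)$ we have
the residue map $\partial_w:H^j(L)\rightarrow H^{j-1}(\kappa(w))$. We use the standard rules for
these maps \cite{Ro}. In particular, for a finite extension $L'/L$,
$$
\partial_w\circ\Cor_{L'/L}=\sum_{w'\mid w}\Cor_{\kappa(w')/\kappa(w)}\circ\partial_{w'}.\leqno(1.2)
$$

Let $E/L$ be finitely generated. A class is unramified if its residues vanish at all discrete
valuations of $E$ which are trivial on $L$. It is enough to test the divisorial valuations, that
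is, those given by prime divisors on smooth models of $E/L$ (\cite{CT}, 4.1.1). The restriction
of a divisorial valuation to an intermediate field is trivial or, after rescaling, divisorial.
Unramified classes stay unramified in extensions of $E$ and of $L$. If $E/L$ is purely
transcendental, the unramified classes are the constant ones.

Now let $E$ be any finitely generated extension of the number field $K$. Let $E_v$ be the total
ring of fractions of $E\otimes_KK_v$, and define $\Sha^i(E,\Lambda)$ by (0.1). If $K'$ is the
algebraic closure of $K$ in $E$, then $E_v$ is the product of the fields $E_{v'}$ for the places
$v'$ of $K'$ above $v$. So the group does not change when $K$ is replaced by $K'$. We abbreviate
$\Sha^i(E)=\Sha^i(E,\qz)$. By (1.1), $\Sha^i(E,\z/n)=\Sha^i(E)[n]$.

\st{Lemma 1.3} (a) The groups $\Sha^\ast(-)$ are preserved by restriction, by corestriction for
finite extensions, by cup products with symbols, and by the residue maps of divisorial valuations.

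\smallskip\noindent
(b) If $E$ has transcendence degree $e$ over $K$, then $\Sha^i(E)=0$ for all $i\geq e+2$.

\smallskip\noindent
(c) One has $\Sha^1(E)=0$.

\st{Proof} (a) The first three operations commute with base change to $K_v$. Let $D$ be a prime
divisor on a smooth model of $E$. Then $D\times_KK_v$ is reduced. Its components therefore define
valuations on the factors of $E_v$ with ramification index one, and the product of their residue
fields is $K(D)_v$. Hence the residue along $D$ commutes with base change as well.

(b) Adjoin $i-e-2$ independent variables to $E$. This is injective on cohomology, and Theorem J
applies to the new field.

(c) A cyclic extension of $E$ which splits over some $E_{v'}$ is geometrically split, so it comes
from a cyclic extension of $K'$. If it splits over all $E_{v'}$, the latter extension is totally
split at all places, and hence trivial.

\vspace{4mm}
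Let $C$ be a smooth projective geometrically connected curve over a field $L$, with a rational
point $o$ and Jacobian $J$. The Hochschild--Serre spectral sequence and evaluation at $o$ give an
isomorphism
$$
\Br(C)\cong\Br(L)\oplus H^1(L,J),\leqno(1.4)
$$
compatible with extensions of $L$. Recall also that the Brauer group of a smooth variety is the
subgroup of the Brauer group of its function field on which the residues along its prime divisors
vanish. The next lemma is well known.

\st{Lemma 1.5} (a) If $L$ is a number field and $C$ is as above, then $\Sha^2(L(C))\cong\Sha(J/L)$.

\smallskip\noindent
(b) For every finitely generated $E/K$ there are an abelian variety $A$ over a number field $L$ and
a homomorphism $\Sha^2(E)\rightarrow\Sha(A/L)$ with finite kernel.

\st{Proof} Let $Z$ be a smooth projective model of $E$ over $K'$. By Lemma 1.3 (a) and (c),
$\Sha^2(E)$ is the kernel of $\Br(Z)\rightarrow\prod_{v'}\Br(Z_{K'_{v'}})$. So (a) follows from (1.4).

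For (b), the elements of this kernel vanish over $\overline K$, and so they map to locally trivial
elements of $H^1(K',\Pic\,Z_{\overline K})$. The kernel of this map comes from classes in $\Br(K')$
which are killed by the degree of a closed point of $Z$ and vanish at every place where $Z$ has a
local point. There are only finitely many such classes.

Choose a finite Galois extension $L/K'$ such that $Z(L)\neq\emptyset$ and $\Pic(Z_L)$ surjects onto
the geometric N\'eron--Severi group. Restriction to $L$ has the kernel $H^1(L/K',\Pic\,Z_L)$, which
is finite by the Mordell--Weil theorem. Let $A=\Pic^0(Z_L)$ be the Picard variety. Over $L$ and over
its completions, $H^1(-,A)$ injects into $H^1(-,\Pic)$, and the cokernel embeds into the group of
homomorphisms from the Galois group to the N\'eron--Severi group. A locally trivial homomorphism is
trivial. Hence the locally trivial classes over $L$ form the group $\Sha(A/L)$.

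\sect{\S 2 Two locally trivial symbols with disjoint ramification}

In this section the coefficients are $\z/2$. Let $Y$ be as in Theorem 0.1, let $A$ be its Jacobian,
and put $k=K(A)$. Let $\beta\in\Br(A)$ correspond to $(0,[Y])$ under (1.4). Then
$\beta\in\Sha^2(k,\z/2)$, and for every field $L\supseteq K$
$$
\beta_L=0\ \mbox{ in }\ \Br(L(A))\quad\Longleftrightarrow\quad Y(L)\neq\emptyset.\leqno(2.1)
$$

\st{Lemma 2.2} One has $\beta=(a,x)$ with $a\in K^\times$ and with $x\in k$ transcendental over $K$.

\st{Proof} Since $2[Y]=0$, there is a Galois invariant divisor class of degree $2$ on
$Y_{\overline K}$. The obstruction to representing it by a divisor on $Y$ lies in $\Br(K)$. It is
locally trivial because $Y$ has local points, so it is zero. By Riemann--Roch, $Y$ has a point over
a quadratic field $K(\sqrt a)$. By (2.1), $\beta$ is split by $k(\sqrt a)$, and so $\beta=(a,x)$ for
some $x\in k^\times$. The element $x$ is not constant, because $\beta$ is non-zero and vanishes at
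the origin of $A$.

\vspace{4mm}
Fix $i\geq3$ and put $m=i-3$. Let $t_1,\ldots,t_m,y$ be independent variables, write
$t=(t_1,\ldots,t_m)$, and put $t_0=1$. Consider the class
$$
\gamma=\beta\cup(t_1,\ldots,t_m)\in\Sha^{m+2}(k(t),\z/2).
$$
The following proposition says that $\gamma$ survives only at monomial valuations. This is the
point where Theorem J enters.

\st{Proposition 2.3} Let $w$ be a divisorial valuation of $k(t)/K$ such that $\gamma$ is non-zero
over the completion at $w$. Let $I\subseteq\{0,\ldots,m\}$ be the set of those $\nu$ for which
$w(t_\nu)$ is minimal, and let $\tau$ be one of the $t_\nu$ with $\nu\in I$. Then:
\begin{itemize}
\item[(a)] $w$ is trivial on $k$;
\item[(b)] $I\neq\{0,\ldots,m\}$;
\item[(c)] the residue classes of the $t_\nu/\tau$, for $\nu\in I$, are linearly independent over
the algebraic closure of $k$ in an algebraic closure of $\kappa(w)$.
\end{itemize}

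\st{Proof} Suppose that $w$ is non-trivial on $k$. Then it induces the valuation of a closed point
$P$ of $A$. The value of $\beta$ at $P$ is a locally trivial Brauer class of a number field, so it
is zero. Hence $\beta$ vanishes over the completion of $k$ at $P$, and $\gamma$ vanishes over the
completion at $w$. This proves (a). In particular $m\geq1$.

Let $\pi\in k(t)$ be a uniformizer. Over the completion we have
$\gamma=\gamma_0+(\pi)\cup\gamma_1$, where $\gamma_0$ and $\gamma_1$ are the unramified lifts of
$$
\partial_w\big((-\pi)\cup\gamma\big)\in\Sha^{m+2}(\kappa(w))\qquad\mbox{and}\qquad
\partial_w\gamma\in\Sha^{m+1}(\kappa(w)).
$$
The field $\kappa(w)$ has transcendence degree $m$ over $K$. So $\gamma_0=0$ by Lemma 1.3 (b), and
therefore $\partial_w\gamma\neq0$.

Let $M$ be the group of Laurent monomials in $t_1,\ldots,t_m$. The class $\beta\cup(-1)$ lies in
$\Sha^3(k)$, which is zero by Lemma 1.3 (b). Since $(s,s)=(-1,s)$, the multilinear map
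$(s_1,\ldots,s_m)\mapsto\beta\cup(s_1,\ldots,s_m)$ on $M^m$ is alternating. It therefore takes the
value $\gamma$ on every basis of $M$. Choose a basis for which $s_2,\ldots,s_m$ are units at $w$.
Then
$$
0\neq\partial_w\gamma=w(s_1)\cdot\beta\cup(\bar s_2,\ldots,\bar s_m).
$$
Thus $w(s_1)\neq0$. As $w(t_0)=0$, this gives (b).

The class $\beta\cup(\bar s_2,\ldots,\bar s_m)$ comes from $\Sha^{m+1}(k(\bar s_2,\ldots,\bar s_m))$.
If $\bar s_2,\ldots,\bar s_m$ were algebraically dependent over $k$, this field would have
transcendence degree at most $m-1$ over $K$, and the class would vanish by Lemma 1.3 (b). So they
are algebraically independent. The $t_\nu/\tau$ with $\nu\in I$ are distinct Laurent monomials in
$s_2,\ldots,s_m$, and (c) follows.

\vspace{4mm}
We now descend to the rational function fields
$$
B=K(x,t),\qquad F_0=B(y).
$$
Choose a primitive element $\theta$ of $k/K(x)$ which is integral over $K[x]$. Let $\tilde k$ be a
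Galois closure of $k/K(x)$, and let $\sigma$ run through the $K(x)$-embeddings of $k$ into
$\tilde k$. For $j\in\{1,2\}$ and $\varepsilon=(\varepsilon_0,\ldots,\varepsilon_m)\in\{0,1\}^{m+1}$
put
$$
\lambda_{j,\sigma,\varepsilon}=\sum_{\nu=0}^m(\sigma\theta+2j+\varepsilon_\nu)\,t_\nu,\qquad
g_j=\prod_{\sigma,\varepsilon}(y-\lambda_{j,\sigma,\varepsilon}).
$$
Two conjugates of $\theta$ have the same trace from $\tilde k$ to $K(x)$, so they cannot differ by a
non-zero integer. It follows that
$$
\mbox{the element }\ \sigma\theta+2j+\varepsilon_\nu\ \mbox{ determines }\ \sigma,\ j\
\mbox{ and }\ \varepsilon_\nu.\leqno(2.4)
$$
Thus $g_1$ and $g_2$ lie in $K[x,t,y]$, and as polynomials in $y$ they are monic, separable, coprime
and of even degree. Moreover $g_j$ is the norm from $k(t,y)$ to $F_0$ of
$h_j=\prod_\varepsilon(y-\lambda_{j,\mathrm{id},\varepsilon})$. Define
$$
\alpha_j=(a,x,t_1,\ldots,t_m,g_j)\in H^i(F_0,\z/2)\qquad(j=1,2).
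$$
The projection formula gives
$$
\alpha_j=\Cor_{k(t,y)/F_0}\big(\gamma\cup(h_j)\big).\leqno(2.5)
$$

\st{Proposition 2.6} Let $L/K$ be a field extension. If $Y(L)\neq\emptyset$, then $\alpha_1$ and
$\alpha_2$ vanish over $L(x,t,y)$. If $Y(L)=\emptyset$, they are linearly independent in
$H^i(L(x,t,y),\z/2)$.

\st{Proof} Since $k\otimes_{K(x)}L(x)=L(A)$, the first claim follows from (2.1) and (2.5).

Let $Y(L)=\emptyset$. The equation $y=(\theta+2j)(t_0+\cdots+t_m)$ defines a closed point $P_j$ of
the affine line over $L(x,t)$, with residue field $L(A)(t)$. At $P_j$ the polynomial $g_j$ has a
simple zero and the other polynomial does not vanish. So the residue of $\alpha_j$ at $P_j$ is
$\beta_L\cup(t_1,\ldots,t_m)$, and the other class has residue zero. The class
$\beta_L\cup(t_1,\ldots,t_m)$ is non-zero, since its iterated residue is $\beta_L$.

\st{Theorem 2.7} For every divisorial valuation $w$ of $F_0/K$, at least one of the residues
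$\partial_w\alpha_1$ and $\partial_w\alpha_2$ is zero.

\st{Proof} Suppose first that $w$ is trivial on $B$. Then $w$ belongs to a closed point of
$\mathbb P^1_B$, and $\partial_w\alpha_j=w(g_j)\cdot(a,x,t_1,\ldots,t_m)$. One of the integers
$w(g_j)$ is even, because the $g_j$ are coprime and have even degree.

Now let $w$ be non-trivial on $B$. Each extension $w'$ of $w$ to $k(t,y)$ induces a divisorial
valuation of $k(t)$. If $\gamma$ vanishes over the completions of $k(t)$ at all these valuations,
then both residues are zero by (1.2) and (2.5). So we may assume that Proposition 2.3 applies to
one of them. Let $I$ and $\tau$ be as in that proposition. Extend the corresponding $w'$ to
$\tilde k(t,y)$, and call the extension $w$ again. It is trivial on $\tilde k$.

By (2.4), all coefficients of the linear form
$\lambda_{1,\sigma,\varepsilon}-\lambda_{2,\sigma',\varepsilon'}$ are non-zero. By 2.3 (c) we get
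$$
w(\lambda_{1,\sigma,\varepsilon}-\lambda_{2,\sigma',\varepsilon'})=w(\tau)\qquad
\mbox{for all }\sigma,\sigma',\varepsilon,\varepsilon'.
$$
Hence there is a $j\in\{1,2\}$ with
$$
w(y-\lambda_{j,\sigma,\varepsilon})\leq w(\tau)\qquad\mbox{for all }\sigma,\varepsilon.\leqno(2.8)
$$
Let $\lambda^I_{j,\sigma,\varepsilon}$ be obtained from $\lambda_{j,\sigma,\varepsilon}$ by omitting
the terms with $\nu\notin I$, and put
$g_j^I=\prod_{\sigma,\varepsilon}(y-\lambda^I_{j,\sigma,\varepsilon})$. The omitted terms have
valuation greater than $w(\tau)$. By (2.8), $g_j^I/g_j$ is a unit with residue class $1$.

By 2.3 (b) there is an index $\mu\notin I$. The factors of $g_j^I$ do not depend on
$\varepsilon_\mu$. So $g_j^I$ is the square of the product of the factors with $\varepsilon_\mu=0$,
and this product lies in $F_0$ because it is a norm from $k(t,y)$. By Hensel's lemma, $g_j$ is a
square in the completion of $F_0$ at $w$. Thus $\partial_w\alpha_j=0$.

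\st{Remark 2.9} For $m=0$ there is no valuation as in Proposition 2.3, and only the first two
paragraphs of this proof are needed. If in addition $[k:K(x)]$ is even, then 2.6 and 2.7 therefore
remain true for the simpler choice $h_1=y-\theta$, $h_2=y-1-\theta$, with $g_j$ the norm of $h_j$.

\sect{\S 3 Proof of Theorem 0.1}

We write $\pf{c_1,\ldots,c_s}=\langle1,-c_1\rangle\otimes\cdots\otimes\langle1,-c_s\rangle$.
A neighbour of this Pfister form is a subform of dimension greater than $2^{s-1}$. The projective
quadrics of all neighbours of a given Pfister form are stably birational to each other. We need
the following results.

\st{Theorem 3.1} Let $s\geq2$, and let $Q$ be the projective quadric of a neighbour of
$\varphi=\pf{c_1,\ldots,c_s}$ over a field $E$ of characteristic zero.
\begin{itemize}
\item[(a)] (\cite{EL}, \cite{V1}) If $(c_1,\ldots,c_s)=0$ in $H^s(E,\z/2)$, then $\varphi$ is
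hyperbolic. In this case $Q$ has a point and is rational over $E$.
\item[(b)] (Orlov--Vishik--Voevodsky \cite{OVV}, Theorem 2.1) The kernel of
$H^s(E,\z/2)\rightarrow H^s(E(Q),\z/2)$ is generated by $(c_1,\ldots,c_s)$.
\item[(c)] (Kahn--Sujatha \cite{KS}) For all $j$, the map
$H^j(E)\rightarrow H^j_\nr(E(Q)/E,\qz(j-1))$ is surjective.
\end{itemize}

\st{Corollary 3.2} For $j<s$ the map $H^j(E)\rightarrow H^j(E(Q))$ is injective.

\st{Proof} This is clear for $j=0$. Let $j\geq1$ and let $\xi$ be in the kernel. Since $Q$ becomes
rational over an extension of degree at most $2$, we have $2\xi=0$. By (1.1), $\xi$ lies in the
kernel with $\z/2$-coefficients. Let $u_1,\ldots,u_{s-j}$ be variables. By 3.1 (b), the class
$\xi\cup(u_1,\ldots,u_{s-j})$ over $E(u_1,\ldots,u_{s-j})$ comes from $E$. So its iterated residue
$\xi$ is zero.

\vspace{4mm}
Keep the notation of section 2, and put
$$
g=g_1g_2,\qquad\psi=\pf{a,x,t_1,\ldots,t_m},\qquad\varphi=\psi\otimes\pf{g}.
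$$
The symbol of the $i$-fold Pfister form $\varphi$ is $\alpha_1+\alpha_2$. Let $Q$ be the quadric over
$F_0$ of its neighbour $\psi\perp\langle-g\rangle$, and let $F=F_0(Q)$. This is the function field of
the affine hypersurface
$$
W:\quad\psi(z)=g(x,t,y)\leqno(3.3)
$$
over $K$, where $z$ is a set of $2^{i-1}$ further variables. Let $X$ be a smooth projective
compactification of the smooth locus of $W$. It has dimension $2^{i-1}+i-2$. The form $\psi$ is
isotropic over $F_0(\sqrt x)=K(\sqrt x,t,y)$. So $F(\sqrt x)$ is purely transcendental over $K$, and
$X$ is unirational.

The classes $\alpha_1$ and $\alpha_2$ have the same image in $H^i(F,\z/2)$. We call it $\alpha$.
A divisorial valuation of $F$ is either trivial on $F_0$ or induces a divisorial valuation $w$ of
$F_0$. In the first case the residue of $\alpha$ is zero. In the second case it is a multiple of the
image of $\partial_w\alpha_j$, for both values of $j$, and so it is zero by Theorem 2.7. Hence
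$\alpha$ is unramified.

Now let $L/K$ be a field extension, and put $E=L(x,t,y)$, so that $L(X)=E(Q)$.

\st{Proof of (a)} If $Y(L)\neq\emptyset$, then $\alpha_1$ and $\alpha_2$ vanish over $E$ by
Proposition 2.6. So $\alpha_L=0$, and $Q$ is rational over $E$ by 3.1 (a). Therefore $L(X)$ is purely
transcendental over $L$.

\st{Proof of (b)} If $Y(L)=\emptyset$, then over $E$ the class $\alpha_1$ differs from $0$ and from
$\alpha_1+\alpha_2$, by Proposition 2.6. So $\alpha_L\neq0$ by 3.1 (b). On the other hand $\alpha_L$
vanishes over $L(X)(\sqrt x)$, which is purely transcendental over $L$. Hence $\alpha_L$ is not
constant. A retract rational variety has only constant unramified classes (see \cite{Me}).

\st{Proof of (c)} The map is injective because $X$ is unirational. Let $1\leq j<i$, and let
$\xi\in H^j(L(X))$ be unramified over $L$. By 3.1 (c) it comes from a class $\xi_0\in H^j(E)$.
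Since $E/L$ is purely transcendental, it suffices to show that $\partial_w\xi_0=0$ for every
divisorial valuation $w$ of $E/L$.

Using the rule $\pf{c,c'}\cong\pf{c,-cc'}$ and changing entries by squares, we can write
$\varphi\cong\pf{u_1,\ldots,u_{i-1},c}$ over $E$, where the $u_\nu$ are units at $w$. Let $Q'$ be the
quadric of $\pf{u_1,\ldots,u_{i-1}}$. It has a smooth model over the valuation ring. The special
fibre $\overline{Q'}$ is the quadric of an $(i-1)$-fold Pfister form over $\kappa(w)$. Its generic
point defines an extension of $w$ to $E(Q')$, with ramification index one and residue field
$\kappa(w)(\overline{Q'})$.

The form $\varphi$ is hyperbolic over $E(Q')$, so $E(Q'\times Q)$ is purely transcendental over
$E(Q')$. Extend the valuation to $E(Q'\times Q)$ as a Gauss valuation. The ramification index is
still one, and the residue field is purely transcendental over $\kappa(w)(\overline{Q'})$. The image
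of $\xi_0$ in $H^j(E(Q'\times Q))$ is the image of the unramified class $\xi$, so its residue is zero.
This means that $\partial_w\xi_0\in H^{j-1}(\kappa(w))$ vanishes over $\kappa(w)(\overline{Q'})$.
Since $j-1<i-1$, Corollary 3.2 gives $\partial_w\xi_0=0$.

\st{The Picard group} Over $\overline K$ the form $\pf{a}$ is a hyperbolic plane. After a linear
change of the variables $z$, equation (3.3) becomes
$$
p_0q_0=R,\qquad R=x\,p_1q_1+R',
$$
where $R'$ does not involve $p_0,q_0,p_1,q_1$ and is monic in $y$. The polynomial $R$ is linear in
$p_1$, with coprime coefficients $xq_1$ and $R'$. So it is irreducible, and $p_0$ is a prime element
of the ring $\overline K[W]$. After inverting $p_0$, this ring becomes a polynomial ring with one
variable inverted. By Nagata's criterion $\overline K[W]$ is factorial, and its units are constant.

The smooth locus of $W_{\overline K}$ therefore has trivial Picard group and only constant units.
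It follows that $\Pic(X_{\overline K})$ is freely generated by the prime divisors in the complement
of this locus, and these are permuted by the Galois group. This finishes the proof of Theorem 0.1.

\st{Proof of Corollary 0.2 and Example 0.3} Let $A$ be the elliptic curve $\theta^2=x^3+17x$ over
$\q$, with origin $O$, and let $T=(0,0)$. Let $Y$ be the smooth projective model of the
Lind--Reichardt curve $2u^2=1-17s^4$. It has points over all completions of $\q$ and no rational
point. It is the torsor under $A$ given by the image of $2$ under
$\q^\times/\q^{\times2}=H^1(\q,\{O,T\})\rightarrow H^1(\q,A)$; see \cite{Si}, X.4.9 and X.6.5.
So Theorem 0.1 applies over $\q$, and Corollary 0.2 follows.

Since $\mathrm{div}(x)=2T-2O$, the class $(2,x)$ lies in $\Br(A)$, and its image in $H^1(\q,A)$ is
$[Y]$. It vanishes at $O$, because $x$ is a square in the completion of $\q(A)$ at $O$. Hence
$\beta=(2,x)$. With the choice of $h_1$ and $h_2$ in Remark 2.9, equation (3.3) is the equation of
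Example 0.3, and the arguments of this section apply to it without change.

\sect{\S 4 The size of the kernel of the global-local map}

We return to $\qz$-coefficients.

\st{Proposition 4.1} The residue maps at the closed points $P$ of the affine line over $K(x)$ induce
an isomorphism
$$
\Sha^3(K(x,y))\stackrel{\sim}{\longrightarrow}\bigoplus_P\Sha^2(\kappa(P)).
$$
Every finitely generated field of transcendence degree one over $K$ occurs as $\kappa(P)$ for
infinitely many $P$.

\st{Proof} The map is defined by Lemma 1.3 (a). A class in its kernel comes from $H^3(K(x))$, by
homotopy invariance for the affine line (\cite{Ro}, Proposition 2.2). Since $H^3(K_v(x))$ injects
into $H^3(K_v(x,y))$, it comes from $\Sha^3(K(x))$, which is zero by Lemma 1.3 (b).

Let $\theta$ be the image of $y$ in $\kappa(P)$, and let $\beta\in\Sha^2(\kappa(P))$. The class
$$
\Cor_{\kappa(P)(y)/K(x,y)}\big((y-\theta)\cup\beta\big)
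$$
is locally trivial. By (1.2) it has residue $\beta$ at $P$ and residue zero at the other closed
points of the affine line. This proves surjectivity.

Finally, a field as in the last claim can be written as $K(x,\theta)$. The elements $\theta+c$, for
$c\in\z$, have distinct traces to $K(x)$, so they define distinct points $P$.

\st{Corollary 4.2} Let $F$ be an extension of degree $N$ of $K(x_1,\ldots,x_d)$, and let
$3\leq i\leq d+1$. Let $J$ be the Jacobian of a curve with a rational point over a finite extension
$L$ of $K$. Then there is a homomorphism
$$
\bigoplus_{\mathbb N}\Sha(J/L)\longrightarrow\Sha^i(F)
$$
whose kernel is killed by $N$.

\st{Proof} By Lemma 1.5 (a) and Proposition 4.1, the direct sum embeds into $\Sha^3(K(x_1,x_2))$.
Cup product with $(x_3,\ldots,x_{i-1})$ maps the latter group into $\Sha^i(K(x_1,\ldots,x_d))$. This
map is injective, as one sees by taking residues. The kernel of the restriction to $F$ is killed
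by $N$.

\st{Proof of Theorem 0.4} The vanishing statements are Lemma 1.3 (b) and (c). The finiteness for
$i=2$ follows from Lemma 1.5 (b), because the $n$-torsion of the Tate--Shafarevich group of an
abelian variety is finite.

Let $3\leq i\leq d+1$, let $\ell$ be a prime dividing $n$, and choose $r$ such that $\ell^r$ does
not divide the number $N$ of Corollary 4.2. By a theorem of Clark and Sharif (\cite{CS}, Theorem 3),
for any elliptic curve $J$ over $K$ there is a finite extension $L/K$ such that $\Sha(J/L)$ has an
element of order $\ell^r$. We obtain a map $\bigoplus_{\mathbb N}\z/\ell^r\rightarrow\Sha^i(F)$ whose
kernel is killed by $\ell^{r-1}$. Its image is an infinite group killed by $\ell^r$, so it has
infinitely many elements of order $\ell$. Hence $\Sha^i(F,\z/n)=\Sha^i(F)[n]$ is infinite.

\st{Proof of Theorem 0.5} By (1.1), $\varprojlim_r\Sha^i(F,\z/\ell^r)$ is the $\ell$-adic Tate
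module of $\Sha^i(F)$. It vanishes if and only if $\Sha^i(F)$ has no subgroup isomorphic to
$\q_\ell/\z_\ell$.

Assume (a). By Proposition 4.1 and Lemma 1.5 (b), the $\ell$-primary part of $\Sha^3(\q(x,y))$ is a
direct sum of finite groups. This gives (b), and (b) is a special case of (c).

Finally let $F/K$ and $i$ be as in (c), and suppose that (a) fails for an abelian variety $A$ over a
number field $L$. Since $\Sha(A/L)[\ell]$ is finite, $\Sha(A/L)$ contains $\q_\ell/\z_\ell$. This
property is preserved by isogenies and by finite extensions of $L$, because the induced maps have
kernels of finite exponent. After enlarging $L$ we may assume that $L$ contains $K$, and that $A$ is
an isogeny factor of the Jacobian $J$ of a curve with an $L$-rational point. Then $\Sha(J/L)$
contains $\q_\ell/\z_\ell$, and by Corollary 4.2 so does $\Sha^i(F)$. This contradicts (c).

\end{document}
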